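\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SU}{\mathsf{SU}}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\K}{\mathrm K}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\cH}{\mathcal H}
\newcommand{\bh}{\mathbf h}
\newcommand{\wh}{\widehat}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Spherical T-Duality over the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spherical T-duality relates principal $\SU(2)$-bundles with 7-flux over a common base $M$. It is known to preserve twisted K-theory when $\dim M\le 4$, and integral twisted cohomology, up to extensions, when $\dim M\le 7$. We prove that over a closed oriented manifold the fluxes of every dual pair lift to twists with isomorphic K-theories when $\dim M\le 10$, and to twists with isomorphic integral cohomologies when $\dim M\le 14$. No extension problem remains, and both bounds are optimal. The isomorphisms hold in every dimension if the even cohomology of $M$ is torsion free. Over an arbitrary finite complex, two bundles support a K-theoretic spherical T-duality if and only if the product of their Euler classes vanishes in connective K-theory.
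\end{abstract}

\maketitle

\section{Introduction}

T-duality of circle bundles with 3-flux gives an isomorphism of twisted K-theories over a base of any dimension \cite{BEM0,BS}. In \cite{BEM1}, Bouwknegt, Evslin and Mathai introduced an analogue for principal $\SU(2)$-bundles $\pi\colon P\to M$ and $\wh\pi\colon\wh P\to M$, with fluxes $H\in\H^7(P;\Z)$ and $\wh H\in\H^7(\wh P;\Z)$. The pairs $(P,H)$ and $(\wh P,\wh H)$ are \emph{spherical T-dual} if
\begin{equation}\label{dual}
\pi_*H=c_2(\wh P),\qquad \wh\pi_*\wh H=c_2(P),\qquad \wh p^{\,*}H=p^*\wh H,
\end{equation}
where $\wh p$ and $p$ project $P\times_M\wh P$ to $P$ and $\wh P$. They proved that dual pairs have isomorphic real twisted cohomologies. Up to extension problems, they obtained the same for integral twisted cohomology when $\dim M\le7$ and for twisted K-theory when $\dim M\le4$.

Later work has gone in two directions. The K-theory isomorphism was extended to non-principal bundles \cite{BEM2}, and then to $S^n$-bundles over $(n+1)$-manifolds with no extension problem \cite{BEM3}; see also \cite{MMS}. In all of these cases the flux has top degree. Bases of arbitrary dimension were treated in \cite{LSW,CHU,Cav}, but for rational or real theories. Indeed Lind, Sati and Westerland \cite{LSW} showed that a theory which is twisted by $K(\Z,7)$ and satisfies spherical T-duality must be rational. This leaves the following question:

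\smallskip
\noindent\emph{When does spherical T-duality hold over the integers?}
\smallskip

The difficulty is that a class in $\H^7$ is in general only the leading term of a twist \cite{AGG}. It may be the leading term of many twists, or of none. One has to find twists on $P$ and $\wh P$ which have the given leading terms and are dual to each other.

Our main result, Theorem \ref{main}, is that this can be done for every dual pair, in K-theory if $\H^{10}(M),\H^{12}(M),\dots$ are torsion free, and in integral cohomology if $\H^{14}(M),\H^{20}(M),\dots$ are torsion free. For closed oriented manifolds this gives:
\begin{center}
\begin{tabular}{l|c|c|c}
& previously & Theorem \ref{main} & fails for some $M$ with\\ \hline
twisted K-theory & $\dim M\le4$ & $\dim M\le10$ & $\dim M=11$\\
integral twisted cohomology & $\dim M\le7$ & $\dim M\le14$ & $\dim M=15$
\end{tabular}
\end{center}
The twists are determined by the fluxes when $\dim M\le5$ for K-theory, and when $\dim M\le9$ for cohomology. Beyond that they must be chosen suitably, and Subsec.~\ref{zero} shows that the choice matters even when both fluxes vanish.

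With no hypothesis on the cohomology of $M$, Theorem \ref{ku} gives the exact condition for two bundles to carry dual twists of K-theory. The classical condition $c_2(P)\,c_2(\wh P)=0$ is replaced by
\[
e(P)\,e(\wh P)=0\in\ku^8(M),
\]
where $e$ is the Euler class in connective K-theory. The same theorem says which fluxes and which twists can occur. The obstruction can be seen in the groups themselves. In Theorem \ref{eleven} we construct a dual pair over an 11-manifold whose fluxes both come from twists, although no choice of these twists gives isomorphic K-theories.

In Section 2 we pass to the fibrewise join of $P$ and $\wh P$. This device is due to Bunke and Schick \cite{BS}, and it was applied to sphere bundles in \cite{LSW,BEM3}. The principle that a suitable twist on the join yields an isomorphism also comes from those papers. What is new here is the existence theory for such twists in Section 3, its consequences in Section 4, and the examples in Section 5. Section 6 lists some open questions.

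\section{Construction of the Dual Fluxes: The Fibrewise Join}

\subsection{The Gysin sequences}

Throughout, $M$ is a connected finite CW complex, and cohomology has integer coefficients unless others are shown. Let $V$ and $\wh V$ be the rank 2 complex vector bundles with $P=S(V)$ and $\wh P=S(\wh V)$. Put
\[
W=V\oplus\wh V,\qquad \rho\colon J=S(W)\longrightarrow M .
\]
The $S^7$-bundle $J$ is the union of $A=\{|v|\ge|\wh v|\}$ and $\wh A=\{|v|\le|\wh v|\}$. These are disc bundles over $P$ and $\wh P$, and $A\cap\wh A=P\times_M\wh P$.

In a complex oriented theory $E$, let $U_V$ be the Thom class of $V$ and $e$ its Euler class. The pushforward is defined by $\delta x=U_V\cdot\pi_*x$, where $\delta$ is the coboundary of the pair $(D(V),P)$. It fits in the Gysin sequence
\[
\cdots\to E^j(M)\xrightarrow{\pi^*}E^j(P)\xrightarrow{\pi_*}E^{j-3}(M)\xrightarrow{\ e\ }E^{j+1}(M)\to\cdots .
\]
The same applies to $\wh P$ and $J$, with Euler classes $\wh e$ and $e\wh e$. Since $U_W$ restricts to $U_V\wh e$ on $V$, and to $U_{\wh V}e$ on $\wh V$, every $y\in E^*(J)$ satisfies
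\begin{equation}\label{push}
\pi_*(y|_P)=\wh e\cdot\rho_*y,\qquad \wh\pi_*(y|_{\wh P})=e\cdot\rho_*y .
\end{equation}
In ordinary cohomology the Euler classes are $c_2=c_2(P)$ and $\wh c_2=c_2(\wh P)$. The \emph{degree} of $\bh\in\H^7(J)$ is the integer $\rho_*\bh$, that is, the value of $\bh$ on a fibre. By \eqref{push}, a class of degree 1 restricts to a solution of \eqref{dual}.

\subsection{Joint fluxes}

A \emph{joint flux} for a dual pair is a class in $\H^7(J)$ which restricts to $H$ and $\wh H$. Borrowing a term from \cite{CHU}, we call the pair \emph{unimodular} if it has a joint flux of degree 1. This is the definition of duality used in \cite{BS,LSW}. The next lemma compares it with \eqref{dual}.

\begin{lemma}\label{joint}
Let $(P,H)$ and $(\wh P,\wh H)$ be spherical T-dual.
\begin{enumerate}[\rm(i)]
\item For every integer $N\ge1$ there is a joint flux of degree prime to $N$.
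\item The pair is unimodular if $c_2$ or $\wh c_2$ has infinite order, or if $\H^7(M)$ is torsion free.
\end{enumerate}
\end{lemma}

\begin{proof}
The last equation in \eqref{dual} and the Mayer--Vietoris sequence give a joint flux, of degree $n$ say. By \eqref{push}, $n-1$ annihilates $c_2$ and $\wh c_2$. If either has infinite order then $n=1$ and we are done. Otherwise let $k$ be the least positive integer annihilating both, so that $n\equiv1\bmod k$.

Choose $\psi\in\H^3(P)$ and $\wh\psi\in\H^3(\wh P)$ with $\pi_*\psi=\wh\pi_*\wh\psi=k$. Let $\eta\in\H^7(J)$ be the Mayer--Vietoris coboundary of $\pm\wh p^{\,*}\psi\cup p^*\wh\psi$. It vanishes on $P$ and $\wh P$. On a fibre the coboundary $\H^6(S^3\times S^3)\to\H^7(S^7)$ is an isomorphism, so we may fix the sign to give $\eta$ degree $k^2$. Every integer in $n+k^2\Z$ is therefore the degree of a joint flux. As $n$ is prime to $k$, this proves (i).

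Now let $\H^7(M)$ be torsion free. Since $c_2\wh c_2=c_2\,\pi_*H=0$, there is a class of degree 1 on $J$. Let $\xi$ be $k$ times this class. By \eqref{push}, $\xi|_P=\pi^*a$ and $\xi|_{\wh P}=\wh\pi^*\wh a$ for some $a,\wh a\in\H^7(M)$. Also $k\xi-\eta$ has degree 0, so it equals $\rho^*b$ for some $b$. The kernels of $\pi^*$ and $\wh\pi^*$ on $\H^7(M)$ are $c_2\H^3(M)$ and $\wh c_2\H^3(M)$, which are torsion and hence zero. Thus $ka=b=k\wh a$, and $a=\wh a$. So $\xi-\rho^*a$ has degree $k$ and vanishes on $P$ and $\wh P$. Subtracting $(n-1)/k$ times it from our joint flux proves (ii).
\end{proof}

In particular, every dual pair over a closed oriented manifold of dimension at most 7 is unimodular.

\section{Construction of the Dual Twists: The Spectrum of Units}

\subsection{7-twists}

Let $R$ be one of two $E_\infty$ ring spectra: complex K-theory $\K$, or the spectrum $\cH$ of the commutative graded ring $\Z[u^{\pm1}]$ with $u\in\pi_6$. The second represents integral cohomology with the degree taken modulo 6; twists of its 2-periodic relative are studied in \cite{GS}. For $\K$ we put $u=\beta^3$, where $\beta$ is the Bott class. In both cases $\pi_6R=\Z u$, and $u$ is invertible.

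A map $\tau\colon X\to BGL_1R$ defines twisted groups $R^*(X,\tau)$. They satisfy excision, have long exact sequences, are modules over $R^*(X)$, and have Thom isomorphisms for complex vector bundles \cite{ABG,MS}. For $R=\K$ they are the groups defined by bundles of stabilized Cuntz algebras \cite{DP,Pen}, which are the ones used in \cite{BEM1,BEM3,MMS}.

Let $g$ be the 5-connected cover of the spectrum of units $gl_1R$, so that $\pi_kg=\pi_kR$ for $k\ge6$. A \emph{7-twist} on $X$ is a map $X\to\Omega^\infty\Sigma g$, and homotopy classes of 7-twists form the group $g^1(X)$. Let $f$ be the fibre of the Postnikov map $g\to\Sigma^6H\Z$. There is an exact sequence
\begin{equation}\label{les}
f^1(X)\longrightarrow g^1(X)\xrightarrow{\ \mathrm{flux}\ }\H^7(X)\xrightarrow{\ \partial\ }f^2(X).
\end{equation}
The Atiyah--Hirzebruch spectral sequence builds $f^2(X)$ from the groups $\H^d(X)$ with $d\in D_R$, where
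\[
D_\K=\{10,12,14,\dots\},\qquad D_\cH=\{14,20,26,\dots\}.
\]
It builds $f^1(X)$ from the groups $\H^{d-1}(X)$. So a 7-twist is determined by its flux if $\dim X\le8$ for $\K$, or if $\dim X\le12$ for $\cH$. Rational spectra split as sums of Eilenberg--MacLane spectra. Hence, on a finite complex, $\partial$ has finite image in every degree.

The next lemma adapts an argument of Atiyah and Segal \cite{AS} for 3-twists.

\begin{lemma}\label{ahss}
\begin{enumerate}[\rm(i)]
\item If $\tau$ is a 7-twist on $S^7$ with flux $n\ne0$, then $R^j(S^7,\tau)\cong R^{j-7}(\mathrm{pt})/n$.
\item Let $\tau$ be a 7-twist on $X$ with flux $H$. In the twisted Atiyah--Hirzebruch spectral sequence, with coefficients in $\Z$ or $\Z/2$, the differentials $d_k$ with $k<7$ are the untwisted ones. The differential $d_7$ differs from the untwisted one by $\pm uH\cup$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The clutching function of $\tau$ is the unit $1\pm nu\iota\in R^0(S^6)$, where $\iota\in R^6(S^6)$ is the fundamental class. So the coboundary $R^*(\mathrm{pt})\to R^{*+1}(S^7,\mathrm{pt})$ is multiplication by $\pm nu$.

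(ii) The space $\Omega^\infty\Sigma g$ is 6-connected, and its $\H^7$ is generated by the universal flux. There the class $1\in E_2^{0,0}$ survives to $E_7$, and $d_7(1)$ is a multiple of $u$ times the flux. By (i) the multiple is $\pm1$. Naturality gives $d_7(1)=\pm uH$ on $X$. Multiplication by the class 1 maps the untwisted $E_2$ page isomorphically to the twisted one, for either choice of coefficients. The claim now follows from the Leibniz rule.
\end{proof}

For $R=\cH$ the first two possible differentials are $d_7=\pm uH\cup$ and $d_{13}$. It follows that the flux of a twist satisfies $H\cup H=0$. It also follows that, for $\dim X\le12$, the graded group associated to $\cH^*(X,\tau)$ is $\ker(H\cup)/\operatorname{im}(H\cup)$. This is the group computed in \cite[Sec.~6]{BEM1}.

\subsection{Lifting a joint flux}

The join has dimension $\dim M+7$, so one might expect many obstructions to lifting a class on it. In fact they all come from the base. By the degree of a twist on $J$ we mean the degree of its flux.

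\begin{lemma}\label{lift}
Let $\bh\in\H^7(J)$. Then $\partial\bh=\rho^*\omega$ for some $\omega\in f^2(M)$. If $\bh$ has nonzero degree and $\H^d(M)$ is torsion free for all $d\in D_R$, then $\bh$ is the flux of a 7-twist.
\end{lemma}

\begin{proof}
The bundle $W$ is pulled back from a complex Grassmannian, over which the Thom space has only even cells. The homotopy groups of $g$ also lie in even degrees, so the Atiyah--Hirzebruch spectral sequence of that Thom space collapses. Hence $U_W\in\H^8(D(W),J)$ lifts to $g^2(D(W),J)$, and $\partial U_W=0$. If $\bh$ has degree $n$, then
\[
\delta\partial\bh=\pm\partial\delta\bh=\pm n\,\partial U_W=0 .
\]
So $\partial\bh$ is the restriction of a class $\omega\in f^2(D(W))=f^2(M)$.

Let $n\ne0$. The formula $\rho_*(\bh\cup\rho^*x)=nx$ shows that $\rho^*$ is injective on rational cohomology, and hence on $f^2(M)\otimes\Q$. Since $\partial\bh$ is torsion, so is $\omega$.

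In the spectral sequence for $f^*(M)$ all differentials have torsion image. By hypothesis the $E_2$ terms of total degree 2 are torsion free. By induction on the page they receive no differentials, so the corresponding $E_\infty$ terms are subgroups of them. Thus $f^2(M)$ is torsion free. Therefore $\omega=0$, and \eqref{les} gives the twist.
\end{proof}

\subsection{The exact obstruction for K-theory}

In this subsection $R=\K$, and $e,\wh e\in\ku^4(M)$ are the Euler classes in connective K-theory. The class $e$ maps to $c_2$ in cohomology, and $\beta^2e$ maps to $2-[V]$ in $\K^0(M)$.

We use the theorem of Adams and Priddy \cite{AP}: after localization at any prime $\ell$, the infinite loop structures on $B\SU$ given by tensor product and by direct sum are equivalent. The corresponding spectra are the 3-connected cover of $gl_1\K$ and $\Sigma^4\ku$. Passing to 5-connected covers gives an equivalence $g_{(\ell)}\simeq\Sigma^6\ku_{(\ell)}$. We multiply it by a unit of $\Z_{(\ell)}$ so that it is the identity on $\pi_6$. For finite complexes $X$ we then have natural isomorphisms
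\[
\Phi_\ell\colon g^1(X)_{(\ell)}\longrightarrow\ku^7(X)_{(\ell)}
\]
which commute with the maps to $\H^7(X)_{(\ell)}$.

\begin{theorem}\label{ku}
Let $M$ have any dimension.
\begin{enumerate}[\rm(i)]
\item A class in $\H^7(X)$, for $X=J$ or any other finite complex, is the flux of a 7-twist of $\K$ if and only if it lifts to $\ku^7(X)$.
\item There is a 7-twist of degree 1 on $J$ if and only if $e\wh e=0$ in $\ku^8(M)$.
\item A 7-twist $\tau$ on $P$ extends to a 7-twist of degree 1 on $J$ if and only if, for every prime $\ell$,
\[
\pi_*\Phi_\ell(\tau)=x_\ell\,\wh e\qquad\text{for some $x_\ell\in\ku^0(M)_{(\ell)}$ of rank 1.}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
An element lies in the image of a homomorphism of abelian groups if and only if it does so after localization at every prime. Applied to the maps from $g^1(X)$ and $\ku^7(X)$ to $\H^7(X)$, this gives (i).

For (ii), apply the same principle to $\deg\colon g^1(J)\to\Z$. The degree of $y\in\ku^7(J)_{(\ell)}$ is the rank of $\rho_*y$. By the Gysin sequence, a class of degree 1 exists if and only if $x\,e\wh e=0$ for some $x\in\ku^0(M)_{(\ell)}$ of rank 1. Such an $x$ is a unit, because $1-x$ is nilpotent. So the condition is that $e\wh e$ vanish at every prime.

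For (iii), apply the principle to the element $(1,\tau)$ and the map $g^1(J)\to\Z\oplus g^1(P)$ given by degree and restriction. If $y$ has degree 1 and extends $\Phi_\ell(\tau)$, then \eqref{push} gives the formula with $x_\ell=\rho_*y$. Conversely, the formula implies $x_\ell\, e\wh e=e\cdot\pi_*\Phi_\ell(\tau)=0$, so $x_\ell=\rho_*y$ for some $y$. By \eqref{push}, $y|_P-\Phi_\ell(\tau)$ is killed by $\pi_*$, and so equals $\pi^*z$ for some $z$. Then $y-\rho^*z$ is the required extension.
\end{proof}

Part (iii) is the K-theoretic form of the exchange rule $\pi_*H=c_2(\wh P)$.

\section{Spherical T-duality is an Isomorphism over the Integers}

\subsection{The T-duality transform}

Let $\theta$ be a 7-twist on $J$, with restrictions $\tau$ to $P$ and $\wh\tau$ to $\wh P$. The retractions of $A$ and $\wh A$ identify $\theta|_{A\cap\wh A}$ with both $\wh p^{\,*}\tau$ and $p^*\wh\tau$. Let $\kappa$ be the resulting isomorphism of twisted groups on $P\times_M\wh P$. As in \cite{BS,LSW,BEM3}, define
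\[
T=p_*\circ\kappa\circ\wh p^{\,*}\colon R^j(P,\tau)\longrightarrow R^{j-3}(\wh P,\wh\tau).
\]
This map is $R^*(M)$-linear and natural under pullback of the base.

\begin{theorem}\label{transform}
There is a long exact sequence
\[
\cdots\to R^j(J,\theta)\to R^j(P,\tau)\xrightarrow{\ T\ }R^{j-3}(\wh P,\wh\tau)\to R^{j+1}(J,\theta)\to\cdots .
\]
If $\theta$ has degree $n\ne0$, then $R^*(J,\theta)$ is annihilated by a power of $n$. In particular $T$ is an isomorphism after inverting $n$, and it is an isomorphism if $n=1$.
\end{theorem}

\begin{proof}
Take the exact sequence of the pair $(J,A)$, and recall that $A\simeq P$. The space $\wh A$ is the disc bundle of $\wh\pi^*V$, and its sphere bundle is $p\colon P\times_M\wh P\to\wh P$. Excision and the Thom isomorphism give
\[
R^{j+1}(J,A;\theta)\cong R^{j+1}(\wh A,A\cap\wh A;\theta)\cong R^{j-3}(\wh P,\wh\tau).
\]
The coboundary of $(J,A)$ is restriction to $A\cap\wh A$ followed by the coboundary of $(\wh A,A\cap\wh A)$. The restriction is $\kappa\circ\wh p^{\,*}$, and the second map becomes $p_*$ under the Thom isomorphism. This gives the sequence.

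Now filter $J$ by the preimages of the skeleta of $M$. Each relative group is a sum of shifted copies of $R^*(S^7,\theta|_{S^7})$, one for each cell. By Lemma \ref{ahss}(i) it is annihilated by $n$. The filtration is finite, so a power of $n$ annihilates $R^*(J,\theta)$.
\end{proof}

Over a point, $T$ is invertible only when $n=\pm1$. Thus Theorem \ref{ku} characterizes the bundles, fluxes and twists for which there is a K-theory transform that is invertible over $M$ and over all its subcomplexes.

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $R$ be $\K$ or $\cH$, and suppose that $\H^d(M)$ is torsion free for all $d\in D_R$. For every spherical T-dual pair $(P,H)$, $(\wh P,\wh H)$ over $M$, there are 7-twists $\tau$ and $\wh\tau$ with fluxes $H$ and $\wh H$ such that
\[
R^j(P,\tau)\cong R^{j-3}(\wh P,\wh\tau)\qquad\text{for all }j.
\]
If the pair is unimodular, the isomorphism is the transform $T$.

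The hypothesis holds for every closed oriented manifold of dimension at most 10 if $R=\K$, and of dimension at most 14 if $R=\cH$.
\end{theorem}

\begin{proof}
For a unimodular pair, lift a joint flux of degree 1 by Lemma \ref{lift} and apply Theorem \ref{transform}.

For any other pair, $c_2$ and $\wh c_2$ are torsion. Consider the class $\pm\wh p^{\,*}\psi\cup p^*\wh\psi$ from the proof of Lemma \ref{joint}. Since $\partial$ has finite image, some multiple of it, by an integer at least 2, lifts to $g^0(P\times_M\wh P)$. The Mayer--Vietoris coboundary of the lift is a 7-twist $\sigma$ on $J$. It is trivial on $P$ and $\wh P$, and has some degree $N\ge2$.

By Lemma \ref{joint}(i) there is a joint flux of degree $n$ prime to $N$. Lift it to a twist $\theta$ by Lemma \ref{lift}, and let $\tau,\wh\tau$ be the restrictions of $\theta$. Then $\theta+\sigma$ has the same restrictions up to homotopy, and its degree $n+N$ is prime to $n$. Each prime $\ell$ fails to divide one of these two degrees. So by Theorem \ref{transform} the groups $R^j(P,\tau)$ and $R^{j-3}(\wh P,\wh\tau)$ are isomorphic after localization at $\ell$. They are finitely generated, and hence they are isomorphic.

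The last assertion holds because the top cohomology of a closed oriented manifold is $\Z$.
\end{proof}

When the hypothesis fails, only small primes can obstruct the duality in K-theory.

\begin{theorem}
Let $M$ be arbitrary, and let $N$ be the product of the primes $\ell$ with $2\ell+6\le\dim M$. The fluxes of any unimodular dual pair over $M$ lift to 7-twists of $\K[1/N]$ for which $T$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $\bh$ be a joint flux of degree 1, and let $\ell\nmid N$. The spectrum $\ku_{(\ell)}$ has a summand containing $\pi_0$, whose homotopy groups lie in degrees divisible by $2\ell-2$ \cite{Adams}. The first paragraph of the proof of Lemma \ref{lift} applies to its sixth suspension. The obstruction to lifting $\bh$ to this summand therefore comes from a group built from $\H^{8+i(2\ell-2)}(M;\Z_{(\ell)})$ with $i\ge1$. These groups vanish because $\dim M<2\ell+6$.

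Using $\Phi_\ell$, we see that $\bh$ lifts to $g^1(J)_{(\ell)}$ for every $\ell\nmid N$, and hence to $g^1(J)[1/N]$. This is the group of 7-twists of $\K[1/N]$. The proofs of Lemma \ref{ahss}(i) and Theorem \ref{transform} apply to that spectrum unchanged.
\end{proof}

\subsection{Other spheres}

The ranks of $V$ and $\wh V$ entered the proofs of Lemma \ref{lift} and Theorems \ref{ku} and \ref{transform} only through the degrees. Let $V$ and $\wh V$ be complex bundles of ranks $m,\wh m\ge1$ with $q=m+\wh m\ge3$. Take fluxes of degree $2q-1$, put $u$ in $\pi_{2q-2}$, and let $g$ be the $(2q-3)$-connected cover of $gl_1R$. The condition $q\ge3$ allows the use of \cite{AP}.

The same proofs then give the unimodular case of Theorem \ref{main}, with degree shift $2m-1$ and
\[
D_\K=\{2q+2,\,2q+4,\dots\},\qquad D_\cH=\{4q-2,\,6q-4,\dots\}.
\]
They also give Theorem \ref{ku}, with $e\wh e\in\ku^{2q}(M)$. This is an integral version of the dimension-changing duality of \cite{CHU}.

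If all of $\H^*(M)$ is torsion free, then $V$ and $\wh V$ may be any oriented real bundles of ranks $2m$ and $2\wh m$. They are $\mathrm{spin}^c$, so the Thom isomorphisms exist. A class of degree 1 makes $\H^*(J)$ torsion free by the Leray--Hirsch theorem, so $f^2(J)$ is torsion free and the class lifts. For such bundles this removes the restriction on $\dim M$ in \cite{MMS}.

\section{Examples}

\subsection{Bundles over $S^4\times S^3$}

This example is taken from \cite[Sec.~6.4]{BEM1}, where the duality is obtained only up to an extension. Let $P=\wh P$ be the product of $S^3$ with the bundle over $S^4$ which has $c_2=2$. Its nonzero cohomology groups are
\[
\H^0=\H^3=\H^{10}=\Z,\qquad \H^4=\Z/2,\qquad \H^7=\Z\oplus\Z/2 .
\]
Take $H=\wh H=(2,1)$. The cohomology of $H\cup$ is $\Z/4$ in degree 7, and $\Z/2$ in each of the degrees 4 and 10. So the odd and even parts are not isomorphic. The twist is determined by the flux, and Theorem \ref{main} gives
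\[
\cH^4(\wh P,\wh\tau)\cong\cH^7(P,\tau)=\Z/4 .
\]
Thus the two copies of $\Z/2$ form a nontrivial extension, and the duality is exact.

\subsection{Bundles over $S^4\times\RP^3$}\label{zero}

For a pair of finite complexes with a 7-twist, let $2^\nu$ be the order of $\K^0\oplus\K^1$ with $\Z/2$ coefficients. We will use three properties of $\nu$.
\begin{itemize}
\item It depends only on the integral group $\K^0\oplus\K^1$, by the universal coefficient theorem.
\item It is at most the total dimension of the mod 2 cohomology.
\item In the exact sequence of a pair, each of the three values of $\nu$ is at most the sum of the other two.
\end{itemize}

The Atiyah--Hirzebruch spectral sequence of $\RP^3$ collapses, and
\[
\ku^*(\RP^3)=\Z[\beta]\{1,v\}\oplus(\Z/2)[\beta]\{w\},\qquad |v|=3,\quad|w|=2,\quad w^2=0 .
\]
Here $\beta w=[\xi]-1$, where $\xi$ is the complexified tautological line bundle. Let $\gamma$ be the $\SU(2)$ vector bundle on $S^4$ whose clutching function is the identity of $S^3=\SU(2)$. Its Euler class $s$ generates $\ku^4(S^4)$.

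Put $Y=S^4\times\RP^3$, with $\RP^3=\SU(2)/\{\pm1\}$. Let $E\to Y$ be the $\SU(2)$ vector bundle with clutching function
\[
S^3\times\RP^3\longrightarrow\SU(2),\qquad(x,\pm y)\longmapsto yxy^{-1}x^{-1}.
\]

\begin{lemma}\label{E}
The bundle $E$ has $c_2(E)=0$ and $e(E)=\beta sw\ne0$. For every 7-twist $\tau$ on $S(E)$ we have $\nu(S(E),\tau)\le14$, whereas $\nu(Y\times S^3)=16$ for the trivial twist.
\end{lemma}

\begin{proof}
The bundle $\xi\otimes\mathbb C^2=\SU(2)\times_{\pm1}\mathbb C^2$ is trivialized by $[y,z]\mapsto yz$. In this trivialization $\gamma\otimes\xi$ has clutching function $yxy^{-1}$. Products of clutching functions correspond to sums in reduced K-theory, so
\[
[E]-2=[\gamma\otimes\xi]-[\gamma]=([\gamma]-2)([\xi]-1),
\]
where we used $2([\xi]-1)=0$. The group $\ku^4(Y)=\Z s\oplus(\Z/2)\beta sw$ injects into periodic K-theory. Hence $e(E)=\beta sw$, and its image $c_2(E)$ is zero.

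The group $\K^0\oplus\K^1$ of $Y\times S^3$ is four copies of $\Z^2\oplus\Z/2$, which gives $\nu=16$. Since $c_2(E)=0$, the mod 2 cohomology of $S(E)$ also has dimension 16, and that of $Y$ injects into it. So the reduction of $sw$ is nonzero in $\H^6(S(E);\Z/2)$. It is the leading term of $e(E)$, which pulls back to zero on $S(E)$. In the untwisted mod 2 spectral sequence it must therefore be hit by a differential $d_k$, and necessarily $k\le6$. By Lemma \ref{ahss}(ii) this differential is nonzero for every 7-twist. It lowers the dimension by at least 2.
\end{proof}

The pairs $(Y\times S^3,0)$ and $(S(E),0)$ are spherical T-dual, and their untwisted K-theories differ. The twists provided by Theorem \ref{main} thus cannot both be trivial, although both fluxes are zero.

\subsection{The dimension of $M$ is 11}

\begin{theorem}\label{eleven}
There is a unimodular dual pair over a closed oriented 11-manifold with the following properties. Both $H$ and $\wh H$ are fluxes of 7-twists of $\K$. For all 7-twists $\tau$ and $\wh\tau$ with these fluxes,
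\[
\K^0(P,\tau)\oplus\K^1(P,\tau)\not\cong\K^0(\wh P,\wh\tau)\oplus\K^1(\wh P,\wh\tau).
\]
\end{theorem}

\begin{proof}
We arrange that the two K-theories differ over a copy of $Y$ in $M$, and then make this difference occur many times.

\emph{The bundles.} Let $F$ be the connected sum of $r$ copies of $S^2\times S^2$, and put
\[
B=(S^4\times F)\,\#\,(S^4\times S^4),\qquad M=B\times\RP^3 .
\]
Collapse $B$ to the wedge of its two summands. We obtain four maps $B\to S^4$: the projection of $S^4\times F$ to $S^4$, its projection to $F$ followed by a map of degree one, and the two projections of $S^4\times S^4$. Let $s,a,b,t\in\ku^4(B)$ be the corresponding pullbacks of the generator. Let $z_1,\dots,z_{2r}\in\ku^2(F)$ lift a basis of $\H^2(F)$. Then $\ku^*(M)$ is free over $\ku^*(\RP^3)$ on
\[
1,\qquad z_i,\qquad s,\ a,\ b,\ t,\qquad sz_i,\qquad \mu=sa=\pm bt .
\]
All other products of two of $s,a,b,t$ vanish, and $az_i=a\mu=0$. The map $\ku^*(M)\to\H^*(M)$ is onto.

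Let $V$ be the pullback of $\gamma$ under the map defining $a$. The maps defining $s$ and $b$ give a map $M\to(S^4\vee S^4)\times\RP^3$. On the target, glue $E$ over the first copy of $S^4\times\RP^3$ to $\gamma$ over the second; both are trivial on the common $\RP^3$. Let $\wh V$ be the pullback. Then
\[
e=a,\qquad \wh e=b+\beta sw,\qquad c_2\wh c_2=0,\qquad e\wh e=\beta\mu w\ne0 .
\]
Let $\Theta\subset F$ be the 2-skeleton, a wedge of $2r$ spheres. Form the connected sum away from $S^4\times\Theta$, so that $Y\subset Y\times\Theta\subset M$. Over $Y$ the bundle $V$ is trivial, and $\wh V$ is $E$.

\emph{The fluxes.} Since $c_2\wh c_2=0$ there is a class of degree 1 in $\H^7(J)$. Let $H$ and $\wh H$ be its restrictions. The restriction of $H$ to $P|_Y=Y\times S^3$ has pushforward $b|_Y=0$, so it comes from $\H^7(Y)$. That group is generated by $sv$, which extends to $M$. After subtracting a class pulled back from $M$, we may assume that $H$ vanishes on $Y\times S^3$.

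In $\ku^*(M)$ we have
\[
b\cdot e=0,\qquad (a+\beta tw)\cdot\wh e=\beta(sa+bt)w=0 .
\]
So there are classes in $\ku^7(P)$ and $\ku^7(\wh P)$ with pushforwards $b$ and $a+\beta tw$. Their images in cohomology differ from $H$ and $\wh H$ by classes from $\H^7(M)$, and these lift to $\ku^7(M)$. By Theorem \ref{ku}(i), both $H$ and $\wh H$ are fluxes of twists.

\emph{Every twist $\tau$ with flux $H$ is trivial on $Y\times S^3$.} By \eqref{les} its restriction comes from $f^1(Y\times S^3)$, which is a quotient of $\H^9(Y\times S^3)=\Z/2$. So we may localize at 2. The class $x=\pi_*\Phi_2(\tau)$ satisfies $ax=0$. If $x_1$ and $x_s$ are its coefficients on the basis elements $1$ and $s$, then
\[
ax=x_1a+x_s\mu,\qquad x|_Y=x_1+x_ss .
\]
Hence $x|_Y=0$. The restriction of $\Phi_2(\tau)$ to $Y\times S^3$ therefore comes from $\ku^7(Y)_{(2)}=\H^7(Y)_{(2)}$. It is then zero, because $H$ vanishes on $Y\times S^3$.

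\emph{The count.} Let $Q$ be $P$ or $\wh P$, with any 7-twist. Let $Q_0\subset Q_1$ be its parts over $Y$ and $Y\times\Theta$. The group $\H^*(B,S^4\times\Theta)$ is free on $a,b,t,\mu$. The K\"unneth and Gysin sequences then give
\[
\nu(Q,Q_1)\le4\cdot4\cdot2=32,\qquad \nu(Q_0)\le16 .
\]
The space $Y\times\Theta$ is obtained from $Y$ by attaching $2r$ copies of $Y\times D^2$. Over each copy the bundle and the twist are isomorphic to pullbacks of their restrictions over $Y$. By excision, $\nu(Q_1,Q_0)=2r\,\nu(Q_0)$. Hence
\[
|\nu(Q)-2r\,\nu(Q_0)|\le48 .
\]
By Lemma \ref{E} and the previous step,
\[
\nu(P,\tau)\ge32r-48,\qquad \nu(\wh P,\wh\tau)\le28r+48 .
\]
For $r=25$ the first bound exceeds the second, so the groups are not isomorphic.
\end{proof}

\subsection{The dimension of $M$ is 15}

For integral cohomology the bound is optimal for a simpler reason. Let $L=\RP^2\times\RP^{12}$, with generators $x,y\in\H^1(L;\Z/2)$. Let $h\in\H^7(L)$ be the integral Bockstein of $xy^5$. It reduces to $x^2y^5+xy^6$, so $h\cup h$ reduces to $x^2y^{12}\ne0$.

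The circle bundle $M=S(\det TL\oplus\mathbb R)$ over $L$ is a closed orientable 15-manifold. It has a section, so $h\cup h$ remains nonzero on $M$. Let $P=\wh P=M\times S^3$, and let $H=\wh H$ be the pullback of $h$. This is a dual pair with $H\cup H\ne0$. By Lemma \ref{ahss}, $H$ is not the flux of any twist of $\cH$.

\section{Open questions}

\begin{enumerate}
\item (Non-unimodular pairs) For these pairs, Theorem \ref{main} assembles an isomorphism of groups from two transforms, each invertible only at some primes. Is there always an $R^*(M)$-linear isomorphism?

\item (An explicit twist) The proof of Theorem \ref{ku}(ii) works one prime at a time. Can one construct a bundle of Cuntz algebras on $J$ directly from a nullhomotopy of $e\wh e$?

\item (Integral cohomology in dimension 15) Our example fails because the twist does not exist. Is there an analogue of Theorem \ref{eleven}, in which both twists exist but the groups always differ?
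\end{enumerate}

\end{document}
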